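\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\partial}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\begin{document}

\title[Bilinear estimates from a pointwise inequality]
{Wave equation bilinear estimates from a pointwise inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short physical space proof of the $L^2$ null form estimate for free
waves in every dimension $n\ge2$. It consists of an algebraic inequality, one
use of Cauchy--Schwarz and one integration by parts. No decomposition into tubes,
sectors or plane waves is made, and there is no $\eps$ loss. We also obtain the
bilinear improvement of Strichartz' inequality from Young's inequality and the
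linear Klein--Gordon estimate in one dimension fewer.
\end{abstract}

\maketitle

\section{Introduction}

We work in $\R^{1+n}$, $n\ge2$, and write
$\pr=(\pr_0,\dots,\pr_n)=(\pr_t,\nabla)$. By a \emph{free wave} we mean a solution
of $\Box\phi=(-\pr_t^2+\Delta)\phi=0$ whose data $\phi[0]=(\phi(0),\phi_t(0))$ are
Schwartz functions. Its conserved energy is
$$E(\phi):=\frac12\int_{\R^n}|\pr\phi(t,x)|^2\,dx .$$
The wave has \emph{frequency} $\lambda$ if its spatial Fourier transform vanishes
outside a fixed annulus $|\xi|\sim\lambda$. We denote by $P_\mu$ the multiplier
with symbol $\eta(\xi/\mu)$, where $\eta$ is a bump function adapted to
$|\xi|\sim1$.\footnote{Implicit constants depend only on $n$, on these annuli and
bump functions, and on the exponents in the estimate. Vector-valued waves are
treated component by component.} The \emph{null forms} are
$$Q_0(\phi,\psi):=\phi_t\psi_t-\nabla\phi\cdot\nabla\psi,\qquad
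Q_{\alpha\beta}(\phi,\psi):=\pr_\alpha\phi\,\pr_\beta\psi-\pr_\beta\phi\,\pr_\alpha\psi .$$

Our subject is the pair of estimates treated by Klainerman, Rodnianski and Tao
in \cite{KRT}. The first is the main one.

\begin{theorem}\label{null}
Let $\phi$ be a free wave of frequency $\lambda$, let $\psi$ be any free wave, and
let $Q$ be a null form. For every time interval $I$, bounded or not,
\begin{equation}\label{null-eq}
\|Q(\phi,\psi)\|_{L^2(I\times\R^n)}\lesssim
\min(1,\lambda|I|)^{1/2}\,\lambda^{\frac{n-1}2}E(\phi)^{1/2}E(\psi)^{1/2}.
\end{equation}
\end{theorem}

Each null form is symmetric or antisymmetric, so when both waves are frequency
localized we may call the one of lower frequency $\phi$. Taking $|I|=R$, we
recover both cases of \cite[Theorem 1.1]{KRT}, with the cube of side $R$ enlarged
to a slab and the factor $(R\lambda)^\eps$ removed. The second estimate is
\cite[Theorem 1.2]{KRT}.

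\begin{theorem}\label{strich}
Suppose that
$$2\le q,r\le\infty,\qquad \frac2q+\frac{n-1}r\le\frac{n-1}2,\qquad
(n,q,r)\ne(3,2,\infty).$$
If $\phi,\psi$ are free waves of frequency $\lambda$, then for every $\mu>0$
$$\|P_\mu(\phi\psi)\|_{L^{q/2}_tL^{r/2}_x(\R^{1+n})}\lesssim
\Big(\frac\mu\lambda\Big)^{n-\frac4q-\frac{2n}r}
\lambda^{n-2-\frac2q-\frac{2n}r}E(\phi)^{1/2}E(\psi)^{1/2}.$$
\end{theorem}

Since $\psi$ is unrestricted in Theorem \ref{null}, the frequency localization is
easy to remove.

\begin{corollary}\label{cor}
For all free waves $\phi,\psi$, every null form $Q$ and every $\eps>0$,
$$\|Q(\phi,\psi)\|_{L^2(\R^{1+n})}\lesssim
E\big((1-\Delta)^{\frac{n-1}4+\frac\eps2}\phi\big)^{1/2}E(\psi)^{1/2}.$$
\end{corollary}

The estimates themselves are known. The null form estimate is due to Klainerman
and Machedon \cite{KM}, who used the spacetime Fourier transform; see also
\cite{FK}. The proof in \cite{KRT} combines wave packets, vector fields and
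induction on scales. Wang and Zhou \cite{WZ} gave a much shorter proof on a unit
time interval, by cutting $\phi$ into angular sectors and applying a div-curl
lemma to each. The shortest earlier argument we know, and the closest to ours, is
that of Klainerman and Rodnianski \cite{KR}, which is related to Tataru's null
frames \cite{Ta} and was used in \cite{KRS}. There $\phi$ is written as a Fourier
integral, the integral is regrouped into plane waves, and each plane wave is
paired with the flux of $\psi$ through its null hypersurfaces. Theorem
\ref{strich} is due to Klainerman and Tataru \cite{KTa}. Their proof and the one
in \cite{KRT} rest on a refined dispersive estimate, attached to small cubes in
frequency or to large cubes in space respectively.

Our aim is to dispense with all of these decompositions. The proof of Theorem
\ref{null} needs no formula for the solution of the wave equation, no decay
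estimate, no null frame, and no separation of parallel from transverse
interactions. The Fourier transform serves only to interpret the hypothesis that
$\phi$ has frequency $\lambda$. The ideas are as follows.

\begin{itemize}
\item \textbf{Null forms as a product of currents.} The squares of the null forms
add up to four times the Minkowski product of the two energy currents. An
elementary inequality for causal vectors then separates the two waves. The
quantity $\langle J[\phi],J[\psi]\rangle$ below has a one-dimensional counterpart
in \cite{WZ}.

\item \textbf{A bounded time function.} We make the separation with the help of
Morawetz' conformal vector field \cite{Mo}. Divided by its Minkowski square, this
field is a constant multiple of the gradient of Penrose's time function
\cite{Pe}, which is bounded. The factor containing $\psi$ is therefore a
divergence with bounded integral. This is an instance of Alinhac's ghost weight
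method \cite{Al}.

\item \textbf{Translates of a single wave.} We keep from \cite{KR} the plan of
treating $\phi$ by superposition and $\psi$ by an energy identity. In place of
plane waves we use translates of the frequency-localized fundamental solution,
whose study by commuting vector fields \cite{K85} goes back to \cite{K01,KRT}.
Here one commutation and conservation of energy suffice.

\item \textbf{Freezing one frequency variable.} The gain in Theorem \ref{strich}
comes from Young's inequality, once Strichartz' estimate is written with an inner
$L^2$ norm in one space variable. Such norms are familiar from equations on
product spaces, see e.g.\ \cite{TV}.
\end{itemize}

The contribution of this note is Lemma \ref{pointwise} and the way it is used,
together with the reduction in Section \ref{strich-sec}; we have not found these
in the literature. We prove the lemma in Section \ref{point-sec} and Theorem
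\ref{null} in Section \ref{null-sec}. Section \ref{remarks-sec} contains some
comments, including a comparison with \cite{KR}. Theorem \ref{strich} is proved
in Section \ref{strich-sec}, and the corollary in the Appendix.

\section{A pointwise inequality}\label{point-sec}

All functions in this section are real-valued. For vectors $A=(A_0,A')$ and
$B=(B_0,B')$ in $\R^{1+n}$ put $\langle A,B\rangle:=A_0B_0-A'\cdot B'$, and call
$A$ \emph{causal} if $A_0\ge|A'|$. The energy current
$$J[u]:=\big(\tfrac12|\pr u|^2,\,-u_t\nabla u\big)$$
is always causal, and it is divergence free when $\Box u=0$.

Let $\QQ$ be the vector whose components are $Q_0$ and the $Q_{\alpha\beta}$ with
$\alpha<\beta$. Let $Z$ be the list of vector fields
$$\pr_\alpha,\qquad t\pr_t+x\cdot\nabla,\qquad t\pr_i+x_i\pr_t,\qquad
x_j\pr_i-x_i\pr_j\quad(i<j).$$
Finally, set
$$\theta(t,x):=\arctan(t+|x|)+\arctan(t-|x|)=\arg\big(|x|^2+(1+it)^2\big).$$
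This function is smooth, and $|\theta|<\pi$.

\begin{lemma}\label{pointwise}
For any $C^1$ functions $u,v$ we have $J[v]\cdot\pr\theta\ge0$ and
$$|\QQ(u,v)|^2\le2\,|Zu|^2\;J[v]\cdot\pr\theta ,$$
where the dot is the Euclidean product in $\R^{1+n}$.
\end{lemma}

\begin{proof}
Put $a=\nabla u\cdot\nabla v$. Lagrange's identity gives
\begin{equation}\label{squares}
\begin{split}
|\QQ(u,v)|^2&=(u_tv_t-a)^2+|\pr u|^2|\pr v|^2-(u_tv_t+a)^2\\
&=|\pr u|^2|\pr v|^2-4u_tv_t\,a=4\langle J[u],J[v]\rangle .
\end{split}
\end{equation}
If $A,B$ are causal and $N_0>|N'|$, then
\begin{equation}\label{causal}
0\le\langle A,B\rangle\le
\frac{2\langle A,N\rangle\langle B,N\rangle}{\langle N,N\rangle}.
\end{equation}
Indeed, a Lorentz transformation and a dilation reduce this to $N=(1,0)$, where
it reads $0\le A_0B_0-A'\cdot B'\le2A_0B_0$.

We choose $N:=(1+t^2+|x|^2,\,2tx)$. Then $N_0>|N'|$ and
$$\langle N,N\rangle=\big(1+(t+|x|)^2\big)\big(1+(t-|x|)^2\big).$$
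Differentiating the two arctangents gives
$(\theta_t,-\nabla\theta)=2N/\langle N,N\rangle$, so that
\begin{equation}\label{v-factor}
\frac{2\langle J[v],N\rangle}{\langle N,N\rangle}=J[v]\cdot\pr\theta\ge0 .
\end{equation}
Next, for $\rho:=(t^2-|x|^2)/2$ we have $N=(1,0)+2J[\rho]$ and
$Zu=(\pr u,\QQ(\rho,u))$. Thus \eqref{squares} also yields
\begin{equation}\label{u-factor}
\langle J[u],N\rangle=\tfrac12|\pr u|^2+\tfrac12|\QQ(\rho,u)|^2=\tfrac12|Zu|^2 .
\end{equation}
Apply \eqref{causal} to the right side of \eqref{squares}, and insert
\eqref{v-factor} and \eqref{u-factor}.
\end{proof}

\section{Proof of Theorem \ref{null}}\label{null-sec}

By scaling we take $\lambda=1$, and by bilinearity we take $\phi,\psi$ real. Fix a
real Schwartz function $\chi$ whose Fourier transform is supported in an annulus
and equals $1$ on the frequencies allowed for $\phi$. Since
$\pr\phi=\chi*\pr\phi$, we have $\|\pr\phi(t)\|_\infty\lesssim E(\phi)^{1/2}$, and
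hence
$$\|Q(\phi,\psi)\|_{L^2(I\times\R^n)}\lesssim|I|^{1/2}E(\phi)^{1/2}E(\psi)^{1/2}.$$
What remains is the case $I=\R$.

Any free wave $w$ of frequency $1$ obeys
\begin{equation}\label{L2}
\|w(t)\|_2\lesssim\|\nabla w(t)\|_2\lesssim E(w)^{1/2}.
\end{equation}
Let $K^0,K^1$ be the free waves with data $(\chi,0)$ and $(0,\chi)$. By uniqueness,
$$\phi=K^0*\phi(0)+K^1*\phi_t(0),$$
the convolutions being in $x$. In view of \eqref{L2}, it is enough to show that
\begin{equation}\label{goal}
\|\QQ(K*f,\psi)\|_{L^2(\R^{1+n})}^2\lesssim\|f\|_2^2\,E(\psi)
\end{equation}
for $K=K^0,K^1$ and real Schwartz $f$.

The fields $Z$ map free waves to free waves. Their coefficients are polynomials,
so they do not enlarge the Fourier support. We may therefore apply \eqref{L2} to
the components of $ZK$, and obtain
$$M:=\sup_t\|ZK(t)\|_2<\infty .$$
The constant $M$ depends only on $\chi$.

Write $K_y(t,x):=K(t,x-y)$ and $\theta_y(t,x):=\theta(t,x-y)$. By Lemma
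\ref{pointwise}, translated by $y$, and then Cauchy--Schwarz in $y$, we have at
each point $(t,x)$
\begin{equation}\label{cs}
\begin{split}
|\QQ(K*f,\psi)|^2&=\Big|\int f(y)\,\QQ(K_y,\psi)\,dy\Big|^2\\
&\le2\Big(\int|(ZK)(t,x-y)|\;|f(y)|\,
   \big(J[\psi]\cdot\pr\theta_y\big)^{1/2}\,dy\Big)^2\\
&\le2M^2\int f(y)^2\;J[\psi]\cdot\pr\theta_y\,dy .
\end{split}
\end{equation}
Since $J[\psi]$ is divergence free, $J[\psi]\cdot\pr\theta_y$ is the spacetime
divergence of $\theta_yJ[\psi]$. Hence, for all $y$ and $T>0$,
\begin{equation}\label{parts}
\int_{-T}^T\!\int J[\psi]\cdot\pr\theta_y\,dx\,dt
=\Big[\frac12\int\theta_y\,|\pr\psi|^2\,dx\Big]_{t=-T}^{t=T}\le2\pi E(\psi).
\end{equation}
Integrate \eqref{cs} in $(t,x)$, use \eqref{parts}, and let $T\to\infty$. This
gives \eqref{goal} with constant $4\pi M^2$, and Theorem \ref{null} is
proved. \qed

\section{Additional remarks}\label{remarks-sec}

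$\bullet$ In Minkowski space the plane wave argument of \cite{KR} is also brief,
and our gain over it lies in what is used rather than in the number of lines.
That argument needs the Fourier representation of $\phi$ by half waves,
Plancherel's theorem along each ray in frequency space, and an analysis of the
null forms and of the flux for each direction. The proof above replaces these by
one inequality and one weight. Apart from the frequency hypothesis, it uses only
the symmetries of $\Box$ and the conservation of energy.

\medskip

$\bullet$ The methods of \cite{KM,KR} give one thing that ours does not, namely
the endpoint $\eps=0$ in Corollary \ref{cor}. We reach only the Besov form
\eqref{besov} of that endpoint. It concerns the summation over $\lambda$, and is
not part of Theorem \ref{null} or of the results proved in \cite{KRT}.

\medskip

$\bullet$ The equation for $\psi$ enters only in \eqref{parts}. If $\Box\psi=F$,
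that identity acquires a term of size at most $\pi\|F\psi_t\|_{L^1_{t,x}}$. With
the usual energy inequality, this shows that \eqref{null-eq} remains true when
$E(\psi)^{1/2}$ is replaced by $\|\pr\psi(0)\|_2+\|F\|_{L^1_tL^2_x}$.

\section{Proof of Theorem \ref{strich}}\label{strich-sec}

We quote the linear Strichartz estimate for the Klein--Gordon equation at bounded
frequencies. Let $d\ge1$ and
\begin{equation}\label{adm}
2\le q,s\le\infty,\qquad\frac2q+\frac ds=\frac d2,\qquad(d,q,s)\ne(2,2,\infty).
\end{equation}
If $w$ solves $\Box w=m^2w$ on $\R^{1+d}$ with $|m|\sim1$, and its spatial
frequencies satisfy $|\zeta|\lesssim1$, then
\begin{equation}\label{kg}
\|w\|_{L^q_tL^s_x}\lesssim\|w(0)\|_2+\|w_t(0)\|_2 .
\end{equation}
After rescaling to $m^2=1$, this is \cite[Theorem 1.2]{KeT} with decay exponent
$d/2$. The decay hypothesis holds by stationary phase, because
$\sqrt{1+|\zeta|^2}$ has non-degenerate Hessian.

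Now scale so that $\lambda=1$. Take $d=n-1$ and define $s$ by the equation in
\eqref{adm}. The hypotheses on $(q,r)$ give $2\le s\le r$ and exclude
$(d,q,s)=(2,2,\infty)$.

Using a fixed finite smooth partition of unity on the sphere, we may assume that
the frequencies of each of $\phi,\psi$ make an angle at most $\pi/12$ with a
single direction. Given two directions, there is a line making an angle at most
$\pi/4$ with both. Rotating it to the $x_1$ axis, we have $|\xi_1|\ge|\xi|/2$ on
both Fourier supports. Write $x=(x_1,x')$.

Let $w_m(t,x')$ be the Fourier transform of $\phi$ in $x_1$, evaluated at
$\xi_1=m$. It solves $\Box w_m=m^2w_m$ on $\R^{1+d}$, has bounded frequencies, and
vanishes unless $|m|\sim1$. We apply in turn Plancherel's theorem, Minkowski's
inequality (recall that $q,s\ge2$), \eqref{kg} and \eqref{L2}:
$$\|\phi\|_{L^q_tL^s_{x'}L^2_{x_1}}\sim\|w_m\|_{L^q_tL^s_{x'}L^2_m}
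\le\|w_m\|_{L^2_mL^q_tL^s_{x'}}
\lesssim\|\phi(0)\|_2+\|\phi_t(0)\|_2\lesssim E(\phi)^{1/2}.$$
The same holds for $\psi$, so by H\"older's inequality
\begin{equation}\label{product}
\|\phi\psi\|_{L^{q/2}_tL^{s/2}_{x'}L^1_{x_1}}\lesssim E(\phi)^{1/2}E(\psi)^{1/2}.
\end{equation}

The operator $P_\mu$ is convolution with $k_\mu(x)=\mu^nk(\mu x)$ for a Schwartz
function $k$. Define $p\in[1,\infty]$ by $\frac1p=1+\frac2r-\frac2s$. Young's
inequality, first in $x_1$ and then in $x'$, gives
$$\|P_\mu F\|_{L^{r/2}_x}\le
\|k_\mu\|_{L^p_{x'}L^{r/2}_{x_1}}\|F\|_{L^{s/2}_{x'}L^1_{x_1}}
\lesssim\mu^{n-\frac{n-1}p-\frac2r}\,\|F\|_{L^{s/2}_{x'}L^1_{x_1}} .$$
By \eqref{adm} we have $\frac{n-1}p=\frac{2(n-1)}r+\frac4q$, so the exponent of
$\mu$ is $n-\frac4q-\frac{2n}r$. Take $F=\phi(t)\psi(t)$, take the $L^{q/2}_t$
norm, and use \eqref{product}. This proves Theorem \ref{strich}. \qed

\section{Appendix: Proof of Corollary \ref{cor}}

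Choose $\eta$ so that $\phi=\sum_\lambda P_\lambda\phi$, the sum being over dyadic
$\lambda$. Theorem \ref{null} and the triangle inequality give
\begin{equation}\label{besov}
\|Q(\phi,\psi)\|_{L^2(\R^{1+n})}\lesssim
\sum_\lambda\lambda^{\frac{n-1}2}E(P_\lambda\phi)^{1/2}\,E(\psi)^{1/2}.
\end{equation}
Moreover,
$$\lambda^{\frac{n-1}2}E(P_\lambda\phi)^{1/2}\lesssim
\min\big(\lambda^{\frac{n-1}2},\lambda^{-\eps}\big)\,
E\big((1-\Delta)^{\frac{n-1}4+\frac\eps2}\phi\big)^{1/2},$$
and these bounds are summable in $\lambda$. \qed

\end{document}
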